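# Limits on tunneling as the source of muon relaxation in the half-integer high spin molecule CrNi$_6$: a non-perturbative study

Claude

*Autonomous unpublished manuscript*

A high spin molecule with an easy axis has two lowest states, $S_z=\pm S$, and at low temperature $T$ it passes between them by tunneling. Keren *et al.* [1] found that muon spin relaxation in CrNi$_6$ ($S=15/2$) is independent of $T$ from 6 K down to 50 mK. They attributed this plateau to tunneling in the ground doublet at a rate $\nu=85$ MHz, and associated its sharp onset with a first order transition of the escape rate [2]. Later measurements found no anisotropy [3], and the prevailing explanation became that nuclear fields keep the molecular spin in motion [3–6]. The rates were extracted by perturbation theory, assuming that the fluctuations do not change in an applied field. In the present work we prove three bounds on muon relaxation that need neither assumption. The first holds for every tunneling mechanism and every thermal environment, and limits the relaxation by the distance of the magnetization from saturation. The other two treat the isotropic molecule. Compared with the published fit, the bounds exclude both the tunneling model of Ref. [1] and the nuclear field model of Ref. [4], over parameter ranges given below.

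It is known at the perturbative level that a Zeeman splitting suppresses fluctuations of $S_z$ [5,7], and departures from the fitted field dependence were noticed above 2 kG [3]. Such arguments leave room for strongly coupled muon sites and for slow or resonant dynamics. Non-perturbative bounds exist for thermal open systems in general [8], and for an electron spin in a nuclear bath [9]. We know of none that ties muon relaxation to the magnetization.

We set $\hbar=k_B=1$ and $\beta=1/T$, and express fields at the muon as frequencies. The muon, with Pauli vector $\boldsymbol\sigma$, starts along the applied field $\mathbf z$ and evolves under

$$\mathcal H=\mathcal H_0+\tfrac12\,\boldsymbol\sigma\cdot(\omega\mathbf z+\mathbf b).$$

Here $\mathcal H_0$ describes the sample and $\mathbf b$ is the molecular field. At 2 kG, $\omega=170.3\ \mu{\rm s}^{-1}$ and the electronic Zeeman energy is $\omega_e=0.269\ {\rm K}=3.52\times10^4\ \mu{\rm s}^{-1}$. We work with the time-averaged polarization

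$$\bar P(\tau)=\frac1\tau\int_0^\infty e^{-t/\tau}P_z(t)\,dt. \tag{1}$$

A static total field $\boldsymbol\Omega=\Omega\mathbf n$, at an angle $\alpha$ to $\mathbf z$, gives

$$\bar P_s(\tau)=\cos^2\alpha+\frac{\sin^2\alpha}{1+\Omega^2\tau^2}.$$

The 50 mK data of Ref. [1] are fitted by $P_z=\exp(-\sqrt{\lambda t})$, with $\lambda=4a^2\nu/(\omega^2+\nu^2)$ and $a=10\ \mu{\rm s}^{-1}$. We use this fit only as a summary of the data. It gives $\bar P=1-\sqrt\pi\,y\,e^{y^2}{\rm erfc}\,y$, where $y=\sqrt{\lambda\tau}/2$. Take $\tau_1=0.1\ \mu$s and $\tau_2=2.2\ \mu$s, the muon lifetime. At 2 kG,

$$\bar P(\tau_1)=0.77,\qquad \bar P(\tau_2)=0.34,\qquad F\equiv\bar P(\tau_1)-\bar P(\tau_2)=0.43. \tag{2}$$

In zero field $\bar P(\tau_2)=0.13$. A successful model must produce these numbers.

For the first bound, let the muon couple to the component $S_j^z$ of each molecule along its own quantization axis, so that $\mathbf b=\sum_j\mathbf b_jS_j^z/S$. Define $B=\sum_j|\mathbf b_j|$ and $\boldsymbol\Omega=\omega\mathbf z+\sum_j\mathbf b_j$. Let $\delta_j=1-\langle S_j^z\rangle/S$ be the magnetization deficit in the absence of the muon. Proofs of all statements are given in the methods section.

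**(I)** *Let the sample be in the Gibbs state of any Hamiltonian $\mathcal H_0$, on a finite-dimensional space of any size. If $\beta(\omega+B)\le0.1$, then*

$$|\bar P-\bar P_s|\le4\tau\sum_j|\mathbf b_j|\,\delta_j. \tag{3}$$

*If the muon couples to a single molecule, the coupling drops out:*

$$|\bar P-\bar P_s|\le4\delta\,(1+\omega\tau/2). \tag{4}$$

Thus relaxation through this coupling cannot survive saturation of the magnetization. The back-action of the muon on the sample is included. At 50 mK and 2 kG the hypothesis allows any $B$ up to 5.6 kG. For a classical stationary field the factor 4 can be replaced by 1, and Eq. (4) is then optimal within a factor $2\sqrt2$.

We now apply (I) to the model of Ref. [1], in which only the states $S_z=\pm15/2$ take part and the muon senses the nearest molecule. In a grain whose easy axis makes an angle $\theta$ with $\mathbf z$, the two states differ in energy by $\varepsilon=\varepsilon_0|\cos\theta|$, with $\varepsilon_0=2S\omega_e=4.03$ K. The environment is arbitrary, and only two of its norms enter. It can shift the bias by at most $2w$, and its tunneling matrix element is at most $\Delta_t/2$. For a powder we obtain

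$$F\le0.02+\frac{8.3\,T+2w+38\,\Delta_t}{3.5\ {\rm K}}. \tag{5}$$

This holds for every distribution of muon sites with $B\le5.6$ kG, and for all $T\ge50$ mK.

For a weak environment at 50 mK, Eq. (5) gives $F\le0.14$, a third of the value in Eq. (2). Even with internal fields of 200 G ($2w=0.4$ K) and $\Delta_t=10$ mK, fifteen times the reported $\nu$, it gives only $F\le0.36$. The reason is simple. Tunneling needs an occupied upper well, and in most grains that well is empty. With a weak environment, the data would require the molecules to be at 0.17 K or above.

If the muon couples to many molecules, with the two easy axes that the monoclinic cell allows, the same argument gives

$$F\le0.035+\frac{10\,T+2w+88\,\Delta_t}{1.75\ {\rm K}}. \tag{6}$$

This is 0.32 for weakly interacting molecules. In this case the margin is small enough for dipolar fields between molecules to remove it.

The single-molecule picture also fails in zero field. Tunneling reverses $\mathbf b$ without turning its axis, so the muon spin along that axis is conserved. For a powder at 50 mK this gives $\bar P\ge0.30$ at any tunneling rate, against 0.13 from the fit. The loss of the one-third tail, taken in Ref. [1] as a sign of tunneling, needs a second field that is not collinear with the first.

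Next we discuss the isotropic molecule, whose Zeeman gap is smaller. The published analyses [3,4] take the local field to have an exponential correlation function. We allow any kinetics that obeys detailed balance.

**(II)** *Let $\mathbf b$ be a function of a stationary, reversible, finite Markov chain, and let $\boldsymbol\Omega=\omega\mathbf z+\langle\mathbf b\rangle\neq0$. Let $\Delta$ be the root mean square of $\mathbf b-\langle\mathbf b\rangle$, and $\Delta_\perp$ that of its part perpendicular to $\mathbf n$. Then $\bar P\ge0$ and*

$$|\bar P-\bar P_s|\le\frac{\tau\,|\cos\alpha|\,\Delta_\perp\Delta+2\Delta\sin\alpha}{\Omega}. \tag{7}$$

Equation (7) extends the $T_1$ minimum of Bloembergen, Purcell and Pound [10] to fields of any amplitude and rate. It is optimal within a factor 2.

For $\mathbf b\propto S_z$, put $r=({\rm Var}\,S_z)^{1/2}/\langle S_z\rangle$. Then $\Delta_\perp=r\omega\sin\alpha$ and $\Delta\le r(\Omega+\omega)$. At every site with $\Omega\ge\omega/2$, whatever the coupling, Eq. (7) therefore gives

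$$F\le\frac1{1+\omega^2\tau_1^2/4}+\frac32r^2\omega(\tau_1+\tau_2)+12r. \tag{8}$$

For a free spin $15/2$ at 50 mK, ${\rm Var}\,S_z$ falls from 21 in zero field to 0.0047 at 2 kG, whereas the fits keep the fluctuation amplitude constant. The latter value gives $r=0.0091$ and $F\le0.18$. All other sites have $F\le1$. To reach Eq. (2), at least 30% of the muons would have to sit where the molecular field cancels more than half of the applied 2 kG. The fitted field scales are only 100–300 G [1,3]. Equation (8) is a worst case, and a fourfold larger variance, corresponding to about 70 mK, would exhaust its margin.

One may then suppose that the molecules are warm, or that their transverse components relax the muon. Both possibilities are present in the model of Ref. [4], where the spin is driven by a classical nuclear field $\mathbf h(t)$:

$$\mathcal H=-(\omega_e\mathbf z+\mathbf h)\cdot\mathbf S+\tfrac12\,\boldsymbol\sigma\cdot(\omega\mathbf z+\mathsf A\mathbf S). \tag{9}$$

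The coupling tensor $\mathsf A$ is arbitrary. We write $b_A=(S+1)\|\mathsf A\|$.

**(III)** *Let the molecule be unpolarized. Let $\mathbf h$ be a function of a stationary, reversible, finite Markov chain with relaxation rates at most $\nu_n$, and let $|\mathbf h|\le\kappa\omega_e$ with $\kappa<1$. Then $\bar P\ge0$. Moreover, if*

$$\eta\equiv\frac{\pi(\omega+b_A)^2}{4(1-\kappa)\omega_e}+\frac{\kappa b_A}2\le\frac\omega2,$$

*then*

$$\bar P\ge\frac{(\omega/2-\eta)^2}{\left(\tfrac12\sqrt{\omega^2+b_A^2/3}+\eta\right)^2+\nu_n\tau\eta^2}. \tag{10}$$

Reference [4] estimates nuclear fields of up to 1 G, fluctuating at up to $4\ \mu{\rm s}^{-1}$. We allow 20 G and $10\ \mu{\rm s}^{-1}$. At 2 kG, every site with $b_A\le\omega$ then has $\eta\le3.5\ \mu{\rm s}^{-1}$ and $\bar P(\tau_2)\ge0.62$. The value 0.34 would require at least 45% of the muons to have couplings above 2 kG. Hence this model does not produce the relaxation from which its dephasing time was inferred.

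These conclusions have limits. They rest on a published fit, not on raw spectra. The applications of (I) and (II) omit the coupling to transverse spin components, while (III) keeps it but treats the nuclei classically. We have not identified the true mechanism, and we have not shown that the molecules are static in zero field. Warm molecules exchanging spin with their neighbors remain possible. So do effects of the muon itself, as recently proposed for a spin chain [11]. Magnetization and muon relaxation measured on one sample, in the same cryostat and field, would test Eq. (4) directly.

Our result turns the CrNi$_6$ plateau into a quantitative test that does not depend on the tunneling mechanism. Within the model in which it was reported, the relaxation at 50 mK is not equilibrium tunneling in the ground doublet. The rate of 85 MHz is then not a tunneling rate, and the evidence that linked the onset of the plateau to a first order transition is lost.

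## Methods

*Torque balance.* Write $\omega\mathbf z+\mathbf b=\boldsymbol\Omega+\delta\mathbf b$, so that $\dot{\boldsymbol\sigma}=(\boldsymbol\Omega+\delta\mathbf b)\times\boldsymbol\sigma$. Averaging as in Eq. (1) and integrating by parts gives

$$(\bar{\mathbf P}-\mathbf z)/\tau=\boldsymbol\Omega\times\bar{\mathbf P}+\mathbf R,\qquad \mathbf R=\overline{\langle\delta\mathbf b\times\boldsymbol\sigma\rangle}.$$

Let $\mathbf v$ solve $\mathbf v+\tau\boldsymbol\Omega\times\mathbf v=\mathbf z$. Then $\mathbf v=\cos\alpha\,\mathbf n+\mathbf v_\perp$, with $|\mathbf v_\perp|=\sin\alpha/\sqrt{1+\Omega^2\tau^2}$, and $\mathbf v\cdot\mathbf z=|\mathbf v|^2=\bar P_s$. The scalar product with $\mathbf v$ gives the exact identity

$$\bar P-\bar P_s=\tau\,\mathbf v\cdot\mathbf R. \tag{11}$$

*Proof of (I).* Here $\delta\mathbf b=-\sum_j\mathbf b_jG_j$, where $G_j=1-S_j^z/S$ lies between 0 and 2 and commutes with $\boldsymbol\sigma$. Therefore

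$$|\bar P-\bar P_s|\le\tau\sum_j|\mathbf v\times\mathbf b_j|\,\overline{\langle G_j\rangle}. \tag{12}$$

We must show that the muon cannot raise the deficits by much. Put

$$K=\mathcal H_0+\tfrac12\boldsymbol\sigma\cdot\boldsymbol\Omega,\qquad V=\mathcal H-K,\qquad N=\tfrac12\sum_j|\mathbf b_j|G_j.$$

Then $-N\le V\le N$ and $0\le N\le B$. Let $\rho_K$ be the Gibbs state of $K$, and let $\rho_t$ be its evolution under $\mathcal H$, with averages $\langle\cdot\rangle_t$. Entropy and total energy are conserved, so the relative entropy obeys

$$D(\rho_t\|\rho_K)=\beta(\langle V\rangle_0-\langle V\rangle_t)\le\beta(\langle N\rangle_0+\langle N\rangle_t).$$

The Gibbs variational principle and the Golden–Thompson inequality give, for $k>0$,

$$k\langle N\rangle_t\le D(\rho_t\|\rho_K)+\ln\langle e^{kN}\rangle_0.$$

By convexity, the logarithm is at most $\langle N\rangle_0(e^{kB}-1)/B$. Choosing $k=0.6/B$ and using $\beta B\le0.1$, we find $\langle N\rangle_t\le1.85\langle N\rangle_0$.

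As an operator, the actual initial state is at most $(1+e^{\beta\Omega})\rho_K\le2.11\rho_K$. Time evolution preserves this order. In the actual state, therefore, $\sum_j|\mathbf b_j|\langle G_j\rangle\le4\sum_j|\mathbf b_j|\delta_j$ at all times. Since $|\mathbf v|\le1$, Eq. (3) follows from Eq. (12).

For one molecule $\mathbf b_1=\boldsymbol\Omega-\omega\mathbf z$, and $\tau\mathbf v\times\boldsymbol\Omega=\mathbf v-\mathbf z$. Hence

$$\tau|\mathbf v\times\mathbf b_1|\le|\mathbf v-\mathbf z|+\omega\tau|\mathbf v\times\mathbf z|=\sqrt{1-\bar P_s}+\omega\tau\sqrt{\bar P_s(1-\bar P_s)}\le1+\omega\tau/2.$$

This proves Eq. (4). A classical stationary field has $\langle G_j\rangle=\delta_j$ at all times, which removes the factor 4.

*A lower bound on $\bar P$.* Let $\rho$ and $\rho'$ be the Gibbs states of $\mathcal H_0$ and $\mathcal H$ on the full space. Pinsker's inequality gives

$$\|\rho-\rho'\|_1^2\le D(\rho\|\rho')+D(\rho'\|\rho)=\beta\,{\rm Tr}[(\rho-\rho')(\mathcal H-\mathcal H_0)].$$

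Hence $\|\rho-\rho'\|_1\le\beta(\omega+B)/2\le0.05$. Now

$$P_z(t)={\rm Re\,Tr}[\rho\,\sigma_z\sigma_z(t)]+{\rm Tr}[\rho\,\sigma_z(t)].$$

With $\rho'$ in place of $\rho$, the first term is a positive combination of cosines, whose average (1) is non-negative. The second term is at most 0.1 in modulus, because $\rho'$ is stationary and ${\rm Tr}\,\rho\sigma_z=0$. Thus $\bar P\ge-0.15$, and $F\le c\equiv1.15$ in every grain.

In zero field the powder average is $\frac13\sum_i{\rm Tr}[\rho\,\sigma_i\sigma_i(t)]$. For a single molecule the term along $\mathbf b_1$ equals 1, and each of the other two averages to at least $-0.05$. This gives $\bar P\ge0.30$.

*Population of the upper well.* Let $|+\rangle$ and $|-\rangle$ be the lower and upper states of one molecule. Put $X=|+\rangle\langle-|$, $Q=X^\dagger X$ and $p=\langle Q\rangle$, so that $\delta=2p$. The general Hamiltonian is

$$\mathcal H_0=\mathcal H_B+\varepsilon Q+w_z(1-2Q)+uX+u^\dagger X^\dagger.$$

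The operators $\mathcal H_B$, $w_z$ and $u$ act on the rest of the sample, with $\|w_z\|\le w$ and $\|u\|\le\Delta_t/2$. Every Gibbs state obeys the energy–entropy inequality [12]

$$\beta\langle X^\dagger[\mathcal H_0,X]\rangle\ge\langle X^\dagger X\rangle\ln\frac{\langle X^\dagger X\rangle}{\langle XX^\dagger\rangle}.$$

The right side is at least $p\ln p$. On the left, $X^\dagger[\mathcal H_0,X]=-\varepsilon Q+2w_zQ-u^\dagger X^\dagger$, and $|\langle u^\dagger X^\dagger\rangle|\le\sqrt p\,\Delta_t/2$ by the Schwarz inequality. Hence

$$\varepsilon\le2w+T\ln(1/p)+\Delta_t/(2\sqrt p). \tag{13}$$

*Powder average.* Let the muon couple to molecules with $Z=1$ or 2 easy axes, and let $p$ now be the largest of their upper-well populations. By (I) and $F\le c$, each site in each grain obeys

$$F\le(1+\Omega^2\tau_1^2)^{-1}+\min(c,Cp).$$

For one molecule, $C=16+4\omega(\tau_1+\tau_2)<1600$. For many, $C=8B(\tau_1+\tau_2)<8800$.

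For each axis, $|\cos\theta|$ is uniform on $[0,1]$. By Eq. (13), the fraction of grains with $p>q$ is at most $Z[2w+T\ln(1/q)+\Delta_t/(2\sqrt q)]/\varepsilon_0$. Integrating over $0<q<c/C$ gives

$$\langle\min(c,Cp)\rangle\le\frac{Zc}{\varepsilon_0}\left[2w+T\left(1+\ln\frac Cc\right)+\Delta_t\sqrt{\frac Cc}\right].$$

In the crystal frame $\boldsymbol\Omega=\omega\mathbf z+\mathbf d$, where $\mathbf d$ is one of $2^Z$ fixed vectors, according to which wells are lower. For a given $\mathbf d$, the condition $\Omega\le\ell<\omega$ confines $\mathbf z$ to a cone of half-angle $\arcsin(\ell/\omega)$. This cone covers a fraction at most $\ell^2/2\omega^2$ of the sphere. The fraction of grains with $\Omega^2\tau_1^2\le x$ is therefore at most $\min(1,\zeta x)$, with $\zeta=2^{Z-1}/(\omega\tau_1)^2$. It follows that

$$\langle(1+\Omega^2\tau_1^2)^{-1}\rangle\le\zeta\ln(1+1/\zeta).$$

This is below 0.02 for $Z=1$ and below 0.035 for $Z=2$. Adding the two averages gives Eqs. (5) and (6).

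*Proof of (II).* Let $L$ be the generator of the chain. It is symmetric and non-positive in the stationary average $\langle\cdot\rangle$, and $\|\cdot\|$ denotes the root mean square. Let $\mathbf U(x)$ be the average (1) of the polarization vector, conditioned on the current state $x$ of the chain. Then $|\mathbf U|\le1$, $\mathbf R=\langle\delta\mathbf b\times\mathbf U\rangle$, and

$$(\mathbf U-\mathbf z)/\tau=L\mathbf U+(\boldsymbol\Omega+\delta\mathbf b)\times\mathbf U.$$

The averaged scalar product with $\mathbf U$ gives $\bar P=\|\mathbf U\|^2-\tau\langle\mathbf U\cdot L\mathbf U\rangle\ge0$.

Now take the product with $\mathbf n\times\mathbf U$ instead. The term $\langle(\mathbf n\times\mathbf U)\cdot L\mathbf U\rangle$ vanishes because $L$ is symmetric, so all the rates drop out:

$$\Omega\|\mathbf U_\perp\|^2=-\langle(\mathbf n\times\mathbf U)\cdot(\delta\mathbf b\times\mathbf U+\mathbf z/\tau)\rangle\le\|\mathbf U_\perp\|\,(\Delta+\tau^{-1}\sin\alpha).$$

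Consequently

$$|\mathbf n\cdot\mathbf R|\le\Delta_\perp\|\mathbf U_\perp\|\le\Delta_\perp(\Delta+\tau^{-1}\sin\alpha)/\Omega.$$

Also $|\mathbf R|\le\Delta$ and $\tau|\mathbf v_\perp|\le\sin\alpha/\Omega$. Substitution in Eq. (11) gives Eq. (7).

*Proof of (III).* Use the inner product given by the normalized trace, averaged over $x$. The time-averaged conditional density matrix is proportional to $1+U(x)$, where

$$MU+i\tau[\mathcal H(x),U]=\sigma_z,\qquad M=1-\tau L.$$

The product with $U$ gives $\bar P=\langle U,MU\rangle\ge0$. If a Hermitian $O(x)$ commutes with $\mathcal H(x)$, then $\langle O,\sigma_z\rangle=\langle O,MU\rangle$. The Schwarz inequality yields a finite-time form of Mazur's bound [13]:

$$\bar P\ge\langle O,\sigma_z\rangle^2/\langle O,MO\rangle. \tag{14}$$

Let $\mathbf e$ be the direction of $\omega_e\mathbf z+\mathbf h$, and let $t_0=2\pi/|\omega_e\mathbf z+\mathbf h|$ be the electronic precession period. We choose

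$$O=(-1)^{2S}\sin(t_0\mathcal H)/t_0.$$

To estimate $O$, note that $\|\boldsymbol\sigma\cdot\mathsf A\mathbf S\|\le(S+1)\|\mathsf A\|$. Indeed, a real matrix of unit norm is a convex combination of orthogonal ones, and for these the operator is unitarily equivalent to $\pm\boldsymbol\sigma\cdot\mathbf S$. The muon term in Eq. (9) thus has norm at most $m=(\omega+b_A)/2$.

Free electronic precession over $t_0$ equals $(-1)^{2S}$. Hence $(-1)^{2S}e^{-it_0\mathcal H}$ is the interaction-picture propagator of the muon term. By the Dyson formula it differs from $1-it_0O_{\mathbf e}$ by at most $t_0^2m^2/2$ in norm, where

$$O_{\mathbf e}=\tfrac12\,\boldsymbol\sigma\cdot[\omega\mathbf z+\mathsf A\mathbf e\,(\mathbf e\cdot\mathbf S)]$$

is the muon term averaged over one period. So $\|O-O_{\mathbf e}\|\le t_0m^2/2$. The sine of the angle between $\mathbf e$ and $\mathbf z$ is at most $\kappa$, so $\|O_{\mathbf e}-O_{\mathbf z}\|\le\kappa b_A/2$. Together these give $\|O-O_{\mathbf z}\|\le\eta$.

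Finally, $\langle O_{\mathbf z},\sigma_z\rangle=\omega/2$ and $\langle O_{\mathbf z},O_{\mathbf z}\rangle\le(\omega^2+b_A^2/3)/4$. Since $O_{\mathbf z}$ does not depend on $x$, we also have $-\langle O,LO\rangle\le\nu_n\eta^2$. Equation (14) then gives Eq. (10).

*Optimality.* For Eq. (4), take a classical two-state chain with total fields $\omega(\mathbf z\pm\mathbf x)$. These are orthogonal, and each has length $\sqrt2\,\omega$. Let the second state have probability $p$ and decay rate $\nu=\sqrt2\,\omega$. Visits to it occur at the rate $\nu p$. On average, each multiplies the polarization along $\mathbf n$ by $\nu^2/(\nu^2+2\omega^2)=1/2$. Since $\cos^2\alpha=1/2$, to first order in $p$ and for $\omega\tau\gg1$ we have

$$\bar P_s-\bar P=\nu p\tau/4=\delta\omega\tau/(4\sqrt2).$$

The classical form of Eq. (4) gives $\delta\omega\tau/2$.

For Eq. (7), take $\mathbf b=\xi\Delta\,\mathbf x$, where $\xi=\pm1$ is a telegraph process with correlation $e^{-\nu t}$. The equations for $\langle\sigma_z\rangle$, $\langle\xi\sigma_x\rangle$ and $\langle\xi\sigma_y\rangle$ close. With $s=\nu+1/\tau$ they give

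$$1/\bar P=1+\tau\Delta^2s/(s^2+\omega^2).$$

At $s=\omega$ and small $\Delta$, this yields $1-\bar P=\tau\Delta^2/2\omega$, half the bound.
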